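\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\def\E{\mathbb E}
\def\R{\mathbb R}

\title[Dependent heterogeneity and overlaps]{An overlap criterion for asymptotic normality, and optimal tests for arbitrarily dependent heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The optimality of tests for unobserved heterogeneity rests on a normal limit for the log likelihood ratio, which has been established one dependence structure at a time. We give a criterion that applies to any joint distribution of the latent effects. Call the inner product of two independent copies of the vector of effects their overlap. With Gaussian noise, and inside the region of contiguity, the log likelihood ratio is asymptotically normal if and only if the three overlaps of three copies become independent, with a limit law that has an exponential moment. This happens exactly when the data help to predict no event concerning the effects. The limiting variance is then the cumulant generating function of the limiting overlap, even where the second moment of the likelihood ratio diverges. The normal limit carries over to smooth parametric models with nuisance parameters. It yields the exact power envelope, shows when Neyman's $C(\alpha)$ test attains it, and gives the exact maximin power against fixed effects with unknown labels.
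\end{abstract}

\maketitle

\section{Introduction}

Neyman's (1959) $C(\alpha)$ test is the standard way to ask whether a parameter modelled as common to all observations in fact varies between them. The first derivative of the log likelihood in the scale of the variation vanishes, so the test is built on the second (Neyman and Scott 1966, Moran 1973, Chesher 1984). Gu (2016) places its optimality in LeCam's framework. For independent scalar effects of order $n^{-1/4}$ the model is locally asymptotically normal (LAN), and the test matches the best test in the Gaussian limit. Independence makes this argument work, because it turns the log likelihood into a sum. Yet unobserved effects may persist over time, share common factors or follow a hidden network. The likelihood is then an integral over all the effects at once. It is no longer clear whether there is a Gaussian limit, how much power is available, or whether the $C(\alpha)$ test obtains it.

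We find that these questions have a common answer. Suppose that $X=\xi U+Z$, where $Z$ is standard Gaussian and the vector of effects $U$ has an arbitrary distribution. Draw three independent copies of $U$ and form their three inner products, or overlaps. On any open interval $(-\xi_0,\xi_0)$ of contiguous alternatives, LAN holds if and only if the overlaps converge to independent copies of a variable $W$ with an exponential moment. The best limiting power at level $\alpha$ is then
\begin{equation}\label{env}
\Phi\Big(\sqrt{\log \E e^{\xi^2W}}-z_\alpha\Big),\qquad z_\alpha=\Phi^{-1}(1-\alpha).
\end{equation}
A high-dimensional integral is thus replaced by the limit law of three scalars, which can often be read off from the central limit theorem.

Section 2 states this result, which is the main contribution of the paper, for several sources of heterogeneity at once. We then pass to general parametric models with nuisance parameters. There the efficient information is the one found by Gu (2016) plus an explicit nonnegative term due to dependence. We also show that independence of the overlaps is automatic for a fixed pattern of effects whose labels are unknown. Section 3 treats Markov switching, interactive effects in nonlinear panels and hidden subgraphs. Section 4 relates the criterion to the second moment method. Proofs are in the Appendix.

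Normal limits of this kind are known for several particular structures. Carrasco, Hu and Ploberger (2014) treat weakly dependent time variation, and Ingster and Suslina (2003) treat product priors. Low rank arrays are studied by Aizenman, Lebowitz and Ruelle (1987), Onatski, Moreira and Hallin (2013), Banerjee and Ma (2018), El Alaoui and Jordan (2018) and El Alaoui, Krzakala and Jordan (2020). Chung, Lee and Lee (2022) allow non-Gaussian noise. These proofs use the structure at hand, through mixing, cycle counts, random matrix theory or the cavity method. For general patterns, Addario-Berry, Broutin, Devroye and Lugosi (2010) and Abdalla, Paouris and Vershynin (2026) bound the scale at which detection becomes possible. We know of no earlier criterion for LAN, or formula for the limiting power, that covers arbitrary distributions of the effects.

\section{The limit experiment for dependent heterogeneity}

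\subsection{Gaussian observations}
For each $n$, let $U$ be a random $d_n\times k$ matrix with law $\pi=\pi_n$, where $k$ is fixed. Each column is a source of heterogeneity. We observe
\[
X=U\xi+Z,\qquad \xi\in\R^k,
\]
where $Z$ is standard Gaussian in $\R^{d_n}$ and independent of $U$. Any norming rate is absorbed in $U$. Let $P_{n,\xi}$ be the law of $X$ and let $\Lambda_n(\xi)=\log(dP_{n,\xi}/dP_{n,0})$. The hypothesis of homogeneity is $H_0:\xi=0$. For independent copies $U^0,U^1,\dots$ of $U$, the \emph{overlaps} are the $k\times k$ matrices
\[
W_{ab}=(U^a)^\top U^b,\qquad a\ne b .
\]

\begin{assumption}\label{A1}
The set $\Xi\subset\R^k$ is an open, convex, symmetric neighborhood of $0$, and
\begin{enumerate}
\item $P_{n,\xi}$ is contiguous with respect to $P_{n,0}$ for every $\xi\in\Xi$;
\item $W_{12}$ converges in distribution to a random matrix $W$.
\end{enumerate}
\end{assumption}

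\begin{remark}
Condition (1) is necessary for LAN, by LeCam's first lemma. It holds whenever the second moment $\E\exp(\xi^\top W_{12}\xi)$ of the likelihood ratio is bounded, but we do not require this. Condition (1) also implies that $W_{12}$ is tight (Lemma \ref{L1}), so condition (2) only selects a subsequence.
\end{remark}

\begin{definition}
The model is \emph{LAN with covariance $\psi$} if, under $H_0$, the finite-dimensional distributions of $\Lambda_n$ converge to those of a Gaussian process with covariance $\psi(\xi,\zeta)$ and mean $-\psi(\xi,\xi)/2$. The effects are \emph{unpredictable at $\xi$} if, with $X=U\xi+Z$,
\[
\sup_{0\le f\le1}\ \E\,\big|\E[f(U)\mid X]-\E f(U)\big|\to0,
\]
where the supremum is over all measurable $f$.
\end{definition}

\begin{theorem}\label{T1}
Under Assumption \ref{A1} the following are equivalent.
\begin{enumerate}
\item[(a)] For every $\xi\in\Xi$, the scalars $\xi^\top W_{12}\xi$, $\xi^\top W_{13}\xi$ and $\xi^\top W_{23}\xi$ converge jointly to independent variables, and $\E\exp(t\,\xi^\top W\xi)<\infty$ for some $t>0$.
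\item[(b)] The function
\[
\psi(\xi,\zeta)=\log\E\exp(\xi^\top W\zeta)
\]
is finite on $\Xi\times\Xi$, and the model is LAN on $\Xi$ with covariance $\psi$.
\item[(c)] For every $\xi\in\Xi$, $\Lambda_n(\xi)$ has a normal limit, possibly degenerate, under $H_0$.
\item[(d)] The effects are unpredictable at every $\xi\in\Xi$.
\end{enumerate}
If $k=1$, it suffices that (c) or (d) holds at a single nonzero $\xi\in\Xi$.
\end{theorem}

Condition (a) is the one to check in applications, and (d) explains it. A Gaussian limit arises exactly when the data can indicate that heterogeneity is present but cannot help to answer any prespecified question about its realization. Pairwise independence in (a) would not be enough. If $U$ is a single random sign, the three overlaps are pairwise independent with product one, and $\Lambda_n(\xi)=\log\cosh(\xi X)-\xi^2/2$ is not normal.

\subsection{Asymptotically optimal tests}
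Let $k=1$ and $\Xi=(-\xi_0,\xi_0)$, and fix $\alpha\in(0,1)$. Write $K(t)=\log\E e^{tW}$, so that $\psi(\xi,\zeta)=K(\xi\zeta)$, and let $\kappa_m$ be the $m$th cumulant of $W$.

\begin{corollary}\label{C1}
Suppose that Assumption \ref{A1} and condition (a) hold.
\begin{enumerate}
\item The best limiting power at $\xi\in\Xi$ among tests of asymptotic level $\alpha$ is \eqref{env}.
\item Every $\kappa_m$ is nonnegative. The limit experiment observes independent variables $\mathcal N(\xi^m\sqrt{\kappa_m/m!},\,1)$, $m\ge1$.
\item Suppose $W$ is not identically zero. One sequence of tests attains \eqref{env} at two distinct positive values of $\xi$ if and only if $W$ is a positive constant or a centered normal variable. In that case one sequence attains it at all positive $\xi\in\Xi$.
\item Suppose that $\E U=0$, that $W_{12}^2$ is uniformly integrable and that $\kappa_2>0$. With $\Sigma=\E UU^\top$, the standardized second-order score satisfies
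\[
S_n^\Sigma=\frac{X^\top\Sigma X-\tr\Sigma}{\sqrt{2\tr\Sigma^2}}\ \overset{P_{n,\xi}}{\leadsto}\ \mathcal N\big(\xi^2\sqrt{\kappa_2/2},\,1\big).
\]
The one-sided test based on it attains \eqref{env} at $\xi\neq0$ if and only if $W$ is normal.
\end{enumerate}
\end{corollary}

The cumulants of the overlap thus play the role of Fisher information at each order. In general the limit is a curved Gaussian shift with infinitely many coordinates. A uniformly most powerful test exists in only two cases: the first-order case of the ordinary score test, and the second-order case of the $C(\alpha)$ test for heterogeneity. If $W=0$, no test has nontrivial limiting power anywhere in $\Xi$.

\subsection{Parametric models with nuisance parameters}
We now return to the setting of Gu (2016), without independence. Given effects $V_1,\dots,V_n\in\R^q$, the observations $X_i$ are independent with densities $p(x;\theta_0+v_i)$, where
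\[
v_i=n^{-1/2}h+n^{-1/4}\xi V_i .
\]
The scalar $\xi$ is under test and $h\in\R^q$ is a local nuisance parameter. Homogeneous coordinates of $\theta$ correspond to zero coordinates of $V_i$. The joint law of the effects may depend on $n$. Let $\Lambda_n(\xi,h)$ be the log likelihood ratio against $(0,0)$.

\begin{assumption}\label{A2}
The model and the effects satisfy the following conditions.
\begin{enumerate}
\item For small $v$, $P_{\theta_0+v}\ll P_{\theta_0}$, and in $\mathcal L_2(P_{\theta_0})$
\[
\frac{p(\cdot\,;\theta_0+v)}{p(\cdot\,;\theta_0)}=1+v^\top s_1+\tfrac12v^\top Rv+o(|v|^2).
\]
The Fisher information $I=\E s_1s_1^\top$ is nonsingular.
\item $\E V_i=0$ and $\E V_iV_i^\top=\Omega\ne0$, and the $|V_i|^4$ are uniformly integrable over $i$ and $n$.
\item The stacked vector $U=(n^{-1/4}I^{1/2}V_i)_{i\le n}$ satisfies Assumption \ref{A1} and condition (a) on $(-\xi_0,\xi_0)$, and $\sup_n\E W_{12}^2<\infty$.
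\end{enumerate}
\end{assumption}

\begin{remark}
In smooth models $s_1=\nabla p/p$ and $R=\nabla^2p/p$. Condition (1) holds, for example, at interior points of minimal exponential families. Condition (2) concerns only the marginal laws. It gives $\max_i|v_i|=o_P(1)$, so the definition of the model away from $\theta_0$ is immaterial. Dependence enters only through condition (3).
\end{remark}

Define the second-order score $s_2$ and the function $\Delta$ by
\[
s_2=\tfrac12\tr(\Omega R),\qquad \Delta(t)=K(t)-\tfrac12t^2\tr(I\Omega I\Omega).
\]

\begin{theorem}\label{T2}
Under Assumption \ref{A2} the model is LAN on $(-\xi_0,\xi_0)\times\R^q$, with covariance
\[
\psi\big((\xi,h),(\zeta,h')\big)=\E\big[(h^\top s_1+\xi^2s_2)(h'^\top s_1+\zeta^2s_2)\big]+\Delta(\xi\zeta).
\]
\end{theorem}

The first term is the covariance under independent effects. To remove the nuisance parameter, put $h_*=I^{-1}\E[s_1s_2]$ and $J_*=\E(s_2-h_*^\top s_1)^2$. When $J_*>0$, the $C(\alpha)$ statistic for the direction $\Omega$ is
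\[
S_n=(nJ_*)^{-1/2}\sum_i\big(s_2(X_i)-h_*^\top s_1(X_i)\big).
\]

\begin{corollary}\label{C2}
Under Assumption \ref{A2}, among tests of asymptotic level $\alpha$ at every $(0,h)$, the best limiting power at $(\xi,h)$ is
\[
\Phi\Big(\sqrt{\xi^4J_*+\Delta(\xi^2)}-z_\alpha\Big).
\]
If $J_*>0$, the test that rejects for $S_n>z_\alpha$ has limiting power $\Phi(\xi^2\sqrt{J_*}-z_\alpha)$. It is optimal at one $\xi\ne0$, and then at all $\xi$, if and only if $W\sim\mathcal N(0,\tr(I\Omega I\Omega))$.
\end{corollary}

Thus $\Delta(\xi^2)$ is exactly the information that the usual test leaves unused. It is not reduced by nuisance parameters, and it depends on the parametric model only through $I$. By contiguity, the same power is obtained by any version of $S_n$ with estimated $\theta_0$ that is equivalent to $S_n$ under the null.

\subsection{Fixed effects with unknown labels}
Suppose finally that the effects are not random. We observe $X=\xi gu_n+Z$, where $u_n$ is an arbitrary vector and $g$ is an unknown element of a compact group $\mathcal G_n$ of orthogonal matrices. Let $\beta_n(\xi)$ be the largest power that a level $\alpha$ test can guarantee for all $g$. Let $U$ be uniform on the orbit of $u_n$, and let $\xi_c\in[0,\infty]$ be the supremum of those $\xi$ for which $P_{n,\xi}$ is contiguous with respect to $P_{n,0}$.

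\begin{theorem}\label{T3}
Suppose that every nontrivial irreducible representation of $\mathcal G_n$ has dimension at least $m_n\to\infty$. Suppose also that $W_{12}\leadsto W$, with $\E e^{tW}<\infty$ for some $t>0$. Then $\beta_n(\xi)$ converges to \eqref{env} for $0\le\xi<\xi_c$, and $\limsup_n\beta_n(\xi)=1$ for $\xi>\xi_c$.
\end{theorem}

The condition on the group holds for the even permutations of $N\to\infty$ labels, for $SO(N)$, and for products of such groups. The theorem therefore applies to arrays of any shape whose indices have been shuffled or rotated.

\section{Examples}
In the first two examples $q=1$ and $\Omega=1$. The calculations are in Appendix B.

\subsection{Markov switching}
Let $V_i$ be a function of a stationary, irreducible, aperiodic finite Markov chain, with mean zero and autocorrelations $\gamma_j$. Then Assumption \ref{A2}(3) holds with $\xi_0=\infty$, the limit $W$ is normal, and
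\[
\Delta(\xi^2)=\xi^4I^2\sum_{j\ge1}\gamma_j^2 .
\]
All the information is of second order, in line with Carrasco, Hu and Ploberger (2014). The usual $C(\alpha)$ test is optimal exactly when the effects are serially uncorrelated.

\subsection{Interactive effects in nonlinear panels}
In an $N\times T$ panel let $V_{it}=a_if_t$, where the $a_i$ and $f_t$ are independent random signs. Let $n=NT$, with $N,T\to\infty$ at arbitrary rates. Then $W$ is $I$ times a product of two independent standard normal variables. For $I\xi^2<1$,
\[
\Delta(\xi^2)=-\tfrac12\log(1-I^2\xi^4)-\tfrac12I^2\xi^4 .
\]
The same formula holds for i.i.d.\ standardized loadings and factors with finite fourth moments, throughout the interior of their range of contiguity in the Gaussian model.

These effects are uncorrelated, yet the loss can be large. For Poisson counts with log link, $J_*=I^2/2$. As $I\xi^2\uparrow1$ the envelope tends to one, while the power of the 5\% overdispersion test stays below $0.18$. For binary outcomes $J_*=0$, so the $C(\alpha)$ statistic degenerates. The heterogeneity can still be tested, with information $\Delta(\xi^2)$.

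\subsection{A hidden subgraph in dyadic data}
Let $u_n$ be a multiple of the edge indicator of a graph on $N$ vertices, whose labels are unknown. Suppose the graph has an odd automorphism, as it does if two vertices are isolated. Then even permutations generate all its copies. Theorem \ref{T3} expresses the maximin power through the number of edges shared by two random copies, whatever the shape of the graph. For a perfect matching with unit weights this number is asymptotically Poisson with mean $1/2$, and $\xi_c=\infty$. Hence
\[
\beta_n(\xi)\to\Phi\Big(\sqrt{(e^{\xi^2}-1)/2}-z_\alpha\Big)\qquad\text{for every }\xi\ge0 .
\]

\section{Connection to the second moment method}

\subsection{Second moments and limiting variances}
The second moment method proves contiguity by bounding $\E e^{\xi^2W_{12}}$. Small subgraph conditioning (Janson 1995, Banerjee and Ma 2018) turns such a bound into a limit law, provided one can find statistics that explain the whole second moment. Theorem \ref{T1} needs no such statistics. It also takes the limit in a different order, since $\E e^{\xi^2W}$ is computed from the limit law. Rare large overlaps may make the second moment diverge, and they may determine where contiguity ends. They have no effect on the power before that point.

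The criterion also accounts for log-normal limits found in statistical mechanics. For $U_{ij}=a_ia_j/\sqrt N$, $i<j$, with random signs $a_i$, we have $W=(\chi_1^2-1)/2$. Then $K(t)=-\frac12\log(1-t)-\frac t2$, which is the variance of Aizenman, Lebowitz and Ruelle (1987). For the normalized space-time path of a planar random walk, the overlaps converge to independent standard exponential variables (Lygkonis and Zygouras 2024). Then $K(t)=-\log(1-t)$, which is the variance of Caravenna, Sun and Zygouras (2017).

\subsection{Sources of the argument}
Our proof studies the likelihood ratio under an independent random shift of the noise. This viewpoint is that of Shamov (2016), and Lemma \ref{L2} is a limiting form of his second moment identity for Gaussian multiplicative chaos. Property \eqref{cut} below is quasirandomness in the sense of Chung, Graham and Wilson (1989), and its derivation from the dimensions of representations follows Gowers (2008). It is classical that size biasing rescales a log-normal variable, and that this alone does not characterize the law (Arratia, Goldstein and Kochman 2019). We obtain a characterization by varying $\xi$. The induction in Lemma \ref{L5} is the one used to tensorize comparisons of channels (Polyanskiy and Wu 2017). Kunisky (2024) proves a related universality for low degree tests.

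\section{Conclusion}
Inside the region of contiguity, three overlaps decide whether a Gaussian model of unobserved heterogeneity has a Gaussian limit, and the law of one overlap determines that limit. In smooth parametric models this gives the power envelope and the exact loss of the $C(\alpha)$ test under dependence.

The results do not locate the boundary of the region of contiguity. Nor do they apply on that boundary, where other limits occur even for independent sparse effects (Ingster 1997). When condition (a) fails, some feature of the effects can be predicted. We expect the limit then to be a mixture of Gaussian shifts over such features, but we have not proved this.

\begin{thebibliography}{99}\small
\bibitem{APV} Abdalla, P., G. Paouris and R. Vershynin (2026). On the geometry of Gaussian mean shift detection. arXiv:2611.14264.
\bibitem{ABDL} Addario-Berry, L., N. Broutin, L. Devroye and G. Lugosi (2010). On combinatorial testing problems. \emph{Ann. Statist.} 38.
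\bibitem{ALR} Aizenman, M., J. Lebowitz and D. Ruelle (1987). Some rigorous results on the Sherrington--Kirkpatrick spin glass model. \emph{Comm. Math. Phys.} 112.
\bibitem{AGK} Arratia, R., L. Goldstein and F. Kochman (2019). Size bias for one and all. \emph{Probab. Surv.} 16.
\bibitem{BM} Banerjee, D. and Z. Ma (2018). Asymptotic normality and analysis of variance of log-likelihood ratios in spiked random matrix models. arXiv preprint.
\bibitem{Bo} Borell, C. (1985). Geometric bounds on the Ornstein--Uhlenbeck velocity process. \emph{Z. Wahrsch. Verw. Gebiete} 70.
\bibitem{CSZ} Caravenna, F., R. Sun and N. Zygouras (2017). Universality in marginally relevant disordered systems. \emph{Ann. Appl. Probab.} 27.
\bibitem{CHP} Carrasco, M., L. Hu and W. Ploberger (2014). Optimal test for Markov switching parameters. \emph{Econometrica} 82.
\bibitem{Ch} Chesher, A. (1984). Testing for neglected heterogeneity. \emph{Econometrica} 52.
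\bibitem{CGW} Chung, F., R. Graham and R. Wilson (1989). Quasi-random graphs. \emph{Combinatorica} 9.
\bibitem{CLL} Chung, H. W., J. Lee and J. O. Lee (2022). Asymptotic normality of log likelihood ratio and fundamental limit of the weak detection for spiked Wigner matrices. arXiv preprint.
\bibitem{EJ} El Alaoui, A. and M. Jordan (2018). Detection limits in the high-dimensional spiked rectangular model. \emph{Proc. COLT}.
\bibitem{EKJ} El Alaoui, A., F. Krzakala and M. Jordan (2020). Fundamental limits of detection in the spiked Wigner model. \emph{Ann. Statist.} 48.
\bibitem{Go} Gowers, W. T. (2008). Quasirandom groups. \emph{Combin. Probab. Comput.} 17.
\bibitem{Gu} Gu, J. (2016). Neyman's $C(\alpha)$ test for unobserved heterogeneity. \emph{Econometric Theory} 32. arXiv:1302.0262.
\bibitem{In} Ingster, Yu. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.} 6.
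\bibitem{IS} Ingster, Yu. and I. Suslina (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\bibitem{Ja} Janson, S. (1995). Random regular graphs: asymptotic distributions and contiguity. \emph{Combin. Probab. Comput.} 4.
\bibitem{Ku} Kunisky, D. (2024). Low coordinate degree algorithms I: Universality of computational thresholds for hypothesis testing. arXiv:2403.07862.
\bibitem{LZ} Lygkonis, D. and N. Zygouras (2024). A multivariate extension of the Erd\H{o}s--Taylor theorem. \emph{Probab. Theory Related Fields} 189.
\bibitem{Mo} Moran, P. (1973). Asymptotic properties of homogeneity tests. \emph{Biometrika} 60.
\bibitem{Ne} Neyman, J. (1959). Optimal asymptotic tests of composite statistical hypotheses. In \emph{Probability and Statistics: The Harald Cram\'er Volume}. Wiley.
\bibitem{NS} Neyman, J. and E. Scott (1966). On the use of $C(\alpha)$ optimal tests of composite hypotheses. \emph{Bull. Inst. Internat. Statist.} 41.
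\bibitem{OMH} Onatski, A., M. Moreira and M. Hallin (2013). Asymptotic power of sphericity tests for high-dimensional data. \emph{Ann. Statist.} 41.
\bibitem{PW} Polyanskiy, Y. and Y. Wu (2017). Strong data-processing inequalities for channels and Bayesian networks. In \emph{Convexity and Concentration}. Springer.
\bibitem{vdV} van der Vaart, A. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\end{thebibliography}

\appendix
\section{Proof of theorems}

Four lemmas precede the proof of Theorem \ref{T1}. Throughout, $Z,U^0,U^1,\dots$ are independent. Put $\ell(v,z)=\exp(v^\top z-|v|^2/2)$, so that
\begin{equation}\label{ids}
\ell(v,z+v')=e^{v^\top v'}\ell(v,z),\qquad
\prod_a\ell(v_a,z)=e^{\sum_{a<b}v_a^\top v_b}\,\ell\Big(\sum_av_a,z\Big).
\end{equation}
Define
\[
L_\xi[f](z)=\int f(u)\,\ell(u\xi,z)\,\pi(du),\qquad L_\xi=L_\xi[1]=e^{\Lambda_n(\xi)} .
\]
The argument is $Z$ when it is omitted. Contiguity is equivalent to uniform integrability of $L_\xi$. By Bayes' formula, unpredictability at $\xi$ means that
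\[
\sup_{0\le f\le1}\E\big|L_\xi[f]-\pi(f)L_\xi\big|\to0 .
\]
For integers $M\ge1$ let $g_M(w)=\min(e^w,e^M)$. We use only countably many tight sequences at a time, and pass freely to subsequences along which they converge jointly in distribution. A star marks the limit of an overlap.

\begin{lemma}\label{L1}
Under Assumption \ref{A1}(1) the following hold.
\begin{enumerate}
\item For $\xi_1,\dots,\xi_r\in\Xi$, the law of $Z+\sum_aU^a\xi_a$ is contiguous with respect to $P_{n,0}$.
\item Let $\xi,\zeta\in\Xi$ and $w(u,v)=(u\zeta)^\top(v\xi)$. There are $\eta>0$ and a tight sequence $T_n$ such that, for all $M$,
\[
L_\xi\big[e^{w(U^0,\cdot)}1\{w(U^0,\cdot)>M\}\big]\le e^{-\eta M}T_n .
\]
\item $W_{12}$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $r$. Let $Q_n$ be the law with the first $r-1$ shifts. By contiguity, for each $\epsilon>0$ there is $\delta>0$ such that, for large $n$, $P_{n,0}(B)\le\delta$ implies $Q_n(B)\le\epsilon$. Suppose $P_{n,0}(A_n)\to0$. Then $\E P_{n,0}(A_n-U^r\xi_r)=P_{n,\xi_r}(A_n)\to0$, and therefore $\E Q_n(A_n-U^r\xi_r)\to0$.

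(2) Choose $\eta>0$ with $(1+\eta)\zeta\in\Xi$. By \eqref{ids} the bound holds with
\[
T_n=L_\xi\big[e^{(1+\eta)w(U^0,\cdot)}\big](Z)=L_\xi\big(Z+(1+\eta)U^0\zeta\big).
\]
The statistic $L_\xi$ is tight under $P_{n,0}$, hence also under $P_{n,(1+\eta)\zeta}$.

(3) We have
\[
\mathbb P\big(w(U^0,U^1)>M\big)=\E L_\xi\big[1\{w(U^0,\cdot)>M\}\big]\le\E\min(L_\xi,e^{-\eta M}T_n).
\]
This is uniformly small for large $M$, since $L_\xi$ is uniformly integrable. Now let $\xi$ and $\zeta$ run over small positive and negative multiples of the coordinate vectors.
\end{proof}

The next lemma computes the moments of the limit. These need not be the limits of the moments.

\begin{lemma}\label{L2}
Let $\xi_1,\dots,\xi_r\in\Xi$. Let $f_1,\dots,f_r$ be nonnegative, uniformly bounded functions, which may depend on $n$ and on $U^0$. Suppose that $L_{\xi_a}[f_a]$, $f_a(U^a)$ and $w_{ab}=\xi_a^\top W_{ab}\xi_b$ converge jointly to $Y_a$, $F_a$ and $w^*_{ab}$. Then, in $[0,\infty]$,
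\[
\E\prod_{a=1}^rY_a=\E\Big[\prod_{a=1}^rF_a\ \exp\sum_{1\le a<b\le r}w_{ab}^*\Big].
\]
\end{lemma}

\begin{proof}
Define
\[
\Pi_M=\int\prod_af_a(u^a)\prod_{a<b}g_M(w_{ab})\ \ell\Big(\sum_au^a\xi_a,Z\Big)\,\pi(du^1)\cdots\pi(du^r).
\]
By \eqref{ids}, $\Pi_M$ increases with $M$ to $\Pi=\prod_aL_{\xi_a}[f_a]$. For fixed $M$ it is at most a constant times the likelihood ratio of the law in Lemma \ref{L1}(1). It is therefore uniformly integrable, and its limit $\Pi_M^*$ has mean $\E[\prod F_a\prod g_M(w^*_{ab})]$. By monotone convergence it remains to show that $\Pi-\Pi_M$ tends to zero in probability, as $n\to\infty$ and then $M\to\infty$.

For a pair $a<b$ put
\[
\tau_{ab}(u,z)=\int1\{(u\xi_a)^\top(v\xi_b)>M\}\,\ell(v\xi_b,z)\,\pi(dv).
\]
A union bound over the pairs gives
\[
0\le\Pi-\Pi_M\le C\sum_{a<b}\ \prod_{j\ne a,b}L_{\xi_j}\int\ell(u\xi_a,Z)\,\tau_{ab}(u,Z)\,\pi(du).
\]
Since $\tau_{ab}\le L_{\xi_b}$, we have $\tau_{ab}\le(1+L_{\xi_b})(\tau_{ab}\wedge1)$. The $L_{\xi_j}$ are tight. Finally, a change of measure and Lemma \ref{L1}(2) give
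\begin{align*}
\E\int\ell(u\xi_a,Z)\big(\tau_{ab}(u,Z)\wedge1\big)\pi(du)
&=\E\big[\tau_{ab}(U^0,Z+U^0\xi_a)\wedge1\big]\\
&\le\E\big[e^{-\eta M}T_n\wedge1\big],
\end{align*}
which is uniformly small for large $M$.
\end{proof}

\begin{lemma}\label{L3}
Let $\xi\in\Xi$. If every subsequential limit $Y$ of $L_\xi$ satisfies $\E Y^3=(\E Y^2)^3<\infty$, then the effects are unpredictable at $\xi$.
\end{lemma}

\begin{proof}
Write $w(u,v)=(u\xi)^\top(v\xi)$ and $w_{ab}=w(U^a,U^b)$. Take any sequence of functions $0\le f\le1$, and put $\bar f=f-\pi(f)$. Let $Y,\bar Y,Y_M,\bar F_a$ be joint subsequential limits of
\[
L_\xi,\qquad L_\xi[\bar f],\qquad L_\xi\big[g_M(w(U^0,\cdot))\big],\qquad\bar f(U^a).
\]
By uniform integrability it suffices to show that $\bar Y=0$.

Put $c=\E Y^2=\E e^{w_{12}^*}$. The $Y_M$ increase to a limit $Y'$. Lemma \ref{L2} and monotone convergence give
\[
\E Y'^2=\E e^{w^*_{01}+w^*_{02}+w^*_{12}}=\E Y^3=c^3,\qquad
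\E[Y'Y]=\E e^{w^*_{01}+w^*_{12}}\ge c^2 .
\]
For the inequality, note that $w_{01}$ and $w_{12}$ are i.i.d.\ given $U^1$, so that $\E[g_M(w_{01})g_M(w_{12})]\ge(\E g_M(w_{12}))^2$. It follows that
\[
\E(Y'-cY)^2\le c^3-2c^3+c^3=0 .
\]
Hence $Y'=cY$, and $e^{w^*_{01}+w^*_{12}}$ is integrable.

Since $c<\infty$, Lemma \ref{L2} with $r=2$ and $\xi_1=\xi_2=\xi$ extends by linearity to signed weights. Let $\mathsf K_M$ be the operator on $\mathcal L_2(\pi)$ with kernel $g_M(w(u,v))$. Then
\[
\|\mathsf K_M\bar f\|^2=\E\big[\bar f(U^0)g_M(w_{01})g_M(w_{12})\bar f(U^2)\big].
\]
Apply Lemma \ref{L2} with $f_1=\bar f(U^0)g_M(w(U^0,\cdot))$ and $f_2=\bar f$. By dominated convergence,
\[
\lim_M\lim_n\|\mathsf K_M\bar f\|^2=\E\big[\bar F_0\bar F_2e^{w^*_{01}+w^*_{12}}\big]=\E[\bar F_0Y'\bar Y]=c\,\E[\bar F_0Y\bar Y]=0 .
\]
The last equality holds because $\bar F_0$ has mean zero and is independent of $(Y,\bar Y)$. Consequently
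\[
\E\bar Y^2=\E\big[\bar F_1\bar F_2e^{w_{12}^*}\big]=\lim_M\lim_n\langle\bar f,\mathsf K_M\bar f\rangle=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{L4}
Suppose that the effects are unpredictable at $\xi\in\Xi$. Let $\zeta\in\Xi$, $w(u,v)=(u\zeta)^\top(v\xi)$ and $b_M(u)=\int g_M(w(u,v))\,\pi(dv)$. Then, for each fixed $M$,
\begin{equation}\label{approx}
o_P(1)\le L_\xi(Z+U^0\zeta)-b_M(U^0)L_\xi(Z)\le e^{-\eta M}T_n+o_P(1).
\end{equation}
Moreover, there is $C<\infty$ such that $\liminf_n\pi(b_M\le C)\ge1/2$ for every $M$.
\end{lemma}

\begin{proof}
By \eqref{ids}, $L_\xi(Z+U^0\zeta)=L_\xi[e^{w(U^0,\cdot)}](Z)$. Unpredictability is uniform in $f$, so conditioning on $U^0$ gives
\[
L_\xi\big[g_M(w(U^0,\cdot))\big]=b_M(U^0)L_\xi+o_P(1).
\]
With Lemma \ref{L1}(2), this proves \eqref{approx}.

Next, $P_{n,\xi}(L_\xi>1/2)\ge1/2$. By contiguity there is $\delta>0$ with $P_{n,0}(L_\xi>1/2)\ge\delta$ for large $n$. Choose $C$ such that $P_{n,\zeta}(L_\xi>C/4)\le\delta/2$ for all $n$. Independence of $U^0$ and $Z$ and the left side of \eqref{approx} give
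\[
\delta\,\pi(b_M>C)\le\mathbb P\big(b_M(U^0)L_\xi(Z)>C/2\big)\le\delta/2+o(1).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Clearly (b) implies (c).

\emph{(c) implies (d).} The limit $Y$ of $L_\xi$ is log-normal, with mean one by contiguity. Hence $\E Y^3=(\E Y^2)^3<\infty$, and Lemma \ref{L3} applies.

\emph{(a) implies (d).} Fix $\xi$ and $\rho>1$ with $\rho\xi\in\Xi$, and let $c(t)=\E\exp(t\,\xi^\top W\xi)$. Suppose that $c(r^2)<\infty$ for some $r\in(0,1]$; by (a) this is so for small $r$. Lemma \ref{L2} and independence show that any limit $Y$ of $L_{r\xi}$ has $\E Y^2=c(r^2)$ and $\E Y^3=c(r^2)^3$. By Lemma \ref{L3} the effects are unpredictable at $r\xi$.

Apply Lemma \ref{L4} to the pair $r\xi$, $\rho\xi$. Asymptotic independence gives
\[
\E b_M(U^0)^2=\E[g_M(w_{01})g_M(w_{02})]\to\big(\E g_M(w^*_{01})\big)^2 .
\]
Thus $b_M(U^0)\to\E g_M(w^*_{01})$ in probability. By Lemma \ref{L4} these limits are bounded in $M$, which means that $c(r\rho)<\infty$. We may now repeat the argument with $r$ replaced by $\min(1,\sqrt{r\rho})$. After finitely many steps we reach $r=1$.

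\emph{(d) implies (a).} Fix $\xi,\zeta\in\Xi$ and use the notation of Lemma \ref{L4}. Take sequences $0\le f,f'\le1$, and let $F,F'$ be subsequential limits of $f(U^1),f'(U^2)$. Apply Lemma \ref{L2} at $t\zeta$ and $\xi$, once with these weights and once without. By (d),
\begin{equation}\label{lap}
\E\big[FF'e^{tw_{12}^*}\big]=\E F\ \E F'\ \E e^{tw_{12}^*},\qquad|t|\le1 .
\end{equation}
To see that these expectations are finite, take $f'=1$ and $f=1\{b_{M_n}\le C\}$. By Lemma \ref{L4} we can let $M_n\to\infty$ so slowly that $\pi(f)\ge1/3$ for large $n$. Then $\E[Fe^{w_{12}^*}]\le C$, and \eqref{lap} gives $\E e^{w_{12}^*}\le3C$. As $\xi$ and $\zeta$ were arbitrary, $\psi$ is finite on $\Xi\times\Xi$.

By uniqueness of Laplace transforms, \eqref{lap} holds with any bounded continuous $g$ in place of the exponential. The sequences $f,f'$ were arbitrary, so
\begin{equation}\label{cut}
\sup_{0\le f,f'\le1}\Big|\E\big[f(U^1)f'(U^2)\big(g(w_{12})-\E g(w_{12})\big)\big]\Big|\to0 .
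\end{equation}
Now take $\zeta=\xi$, condition on $U^3$, and let $f,f'$ be continuous functions of the overlaps with $U^3$. This shows that $w^*_{12}$ is independent of $(w^*_{13},w^*_{23})$. By symmetry all three are independent.

\emph{(d) implies (b).} We have just seen that $\psi$ is finite. It is symmetric because $W$ and $W^\top$ have the same law. Taking $f'=1$ in \eqref{cut} shows that $b_M(U^0)\to\E g_M(w_{12}^*)$ in probability. Letting $M\to\infty$ in \eqref{approx}, we obtain
\begin{equation}\label{shift}
L_\xi(Z+U^0\zeta)=e^{\psi(\zeta,\xi)}L_\xi(Z)+o_P(1).
\end{equation}

Fix $\xi_1,\dots,\xi_m\in\Xi$. Let $Y=(Y_\xi)$ be a subsequential limit of $(L_\xi)$ on the countable set of points $t\xi_j$ with $t\in[0,1]$ rational. Let $\zeta$ be such a point. By LeCam's third lemma (van der Vaart 1998, Theorem 6.6), the limit law of $(L_\xi)$ under $P_{n,\zeta}$ has density $Y_\zeta$ with respect to the law of $Y$. Comparison with \eqref{shift} gives, for measurable $H\ge0$,
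\[
\E[Y_\zeta H(Y)]=\E H\big((e^{\psi(\zeta,\xi)}Y_\xi)_\xi\big).
\]
The choice $H=1\{Y_\zeta=0\}$ shows that $Y_\zeta>0$ almost surely. Put $G_\xi=\log Y_\xi+\psi(\xi,\xi)/2$, so that $G_0=0$. Then
\[
\E\big[e^{\pm G_\zeta}H(G)\big]=e^{\psi(\zeta,\zeta)/2}\,\E H\big(G\pm\psi(\zeta,\cdot)\big).
\]
The case of the minus sign follows from the other case, applied to the function $e^{-G_\zeta}H(G-\psi(\zeta,\cdot))$. Combining the two cases, the increment $D=G_\zeta-G_{\zeta'}$ satisfies
\begin{equation}\label{incr}
\E\big[e^DH(G)\big]=e^{v/2}\,\E H\big(G+\psi(\zeta,\cdot)-\psi(\zeta',\cdot)\big),
\end{equation}
where $v=\psi(\zeta,\zeta)-2\psi(\zeta,\zeta')+\psi(\zeta',\zeta')$. In particular $\E e^{D}=\E e^{-D}=e^{v/2}$. Since $0\le e^D-1-D\le e^D+e^{-D}-2$,
\[
\E|e^D-1-D|\le2(e^{v/2}-1).
\]

Take $\zeta=(a/N)\xi_l$ and $\zeta'=((a-1)/N)\xi_l$, for $a=1,\dots,N$. The functions $t\mapsto\log\E\exp(t\,\xi_l^\top W\xi_j)$ are finite, hence smooth, in a neighborhood of $[-1,1]$. Therefore, uniformly in $a$,
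\[
v=O(N^{-2}),\qquad\psi(\zeta,\xi_j)-\psi(\zeta',\xi_j)=O(N^{-1}).
\]
By linearity, \eqref{incr} applies to $H(G)=\exp(\mathrm i\sum_j\lambda_jG_{\xi_j})$. With $\varphi(\lambda)=\E H(G)$, it yields
\[
\E[DH(G)]=\mathrm i\sum_j\lambda_j\big(\psi(\zeta,\xi_j)-\psi(\zeta',\xi_j)\big)\varphi(\lambda)+O(N^{-2}).
\]
Sum over $a$ and let $N\to\infty$. The result is
\[
\frac{\partial\varphi}{\partial\lambda_l}=\mathrm i\,\E[G_{\xi_l}H(G)]=-\sum_j\psi(\xi_l,\xi_j)\lambda_j\,\varphi(\lambda).
\]
Since $\varphi(0)=1$, the vector $(G_{\xi_j})_j$ is centered Gaussian with covariance $\psi$. This holds for every subsequential limit, which proves (b).

\emph{The case $k=1$.} As shown above, (c) at one point $\xi\ne0$ gives (d) at that point. For $|t|\le1$, the model at $t\xi$ is obtained by multiplying $X$ by $t$ and adding independent noise. So (d) holds on $(-|\xi|,|\xi|)$, and (a) follows on that interval. When $k=1$, condition (a) does not depend on the interval.
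\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C1}}]
Part (1) follows from the Neyman--Pearson lemma and LeCam's third lemma.

(2) The kernel $K(\xi\zeta)$ is a covariance. Applying the same $m$th finite difference in both variables and passing to the limit gives $m!\,\kappa_m=\partial_\xi^m\partial_\zeta^mK(\xi\zeta)|_{0}\ge0$. A power series with nonnegative coefficients has a singularity at its radius of convergence (Pringsheim's theorem). Since $K$ is analytic on $(-\xi_0^2,\xi_0^2)$, we have $K(t)=\sum_m\kappa_mt^m/m!$ on this whole interval. The stated experiment therefore has covariance $K(\xi\zeta)$.

(3) If one sequence of tests is optimal at $0<\xi<\zeta$, the two limiting Neyman--Pearson regions coincide almost surely. This is equivalent to $G_\xi$ and $G_\zeta$ having correlation one, that is, to $K(\xi\zeta)^2=K(\xi^2)K(\zeta^2)$. By the equality case of the Cauchy--Schwarz inequality, exactly one $\kappa_m$ is then nonzero. If $m\ge3$, then $W$ has mean and variance zero, a contradiction. So $m$ is $1$ or $2$. Conversely, in these two cases all the $G_\xi$ with $\xi>0$ have correlation one, and any one Neyman--Pearson test is optimal at all of them.

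(4) Here $\E W=0$ and $\tr\Sigma^2=\E W_{12}^2\to\kappa_2$. For square integrable functions of the overlap, the Hilbert--Schmidt bound on a trace gives
\[
\big|\E[a(W_{12})b(W_{23})c(W_{13})]\big|\le\|a\|_2\|b\|_2\|c\|_2 .
\]
We may therefore truncate each factor and use (a) to get
\[
\tr\Sigma^3=\E[W_{12}W_{23}W_{13}]\to(\E W)^3=0 .
\]
So the largest eigenvalue of $\Sigma$ tends to zero, and $S_n^\Sigma\leadsto\mathcal N(0,1)$ under $H_0$. Under the alternative the numerator gains $2\xi U^\top\Sigma Z+\xi^2U^\top\Sigma U$. The first term vanishes because $\E(U^\top\Sigma Z)^2=\tr\Sigma^3$. For the second, $(U^1)^\top\Sigma U^1=\E[W_{12}^2\mid U^1]$ tends to $\kappa_2$ in probability, by \eqref{cut} and uniform integrability. Finally, by (2), $K(\xi^2)=\kappa_2\xi^4/2$ if and only if all higher cumulants vanish.
\end{proof}

For Theorem \ref{T2} we need to compare parametric models. Let $\mathbb S$ be the space of symmetric $q\times q$ matrices with the Frobenius norm, and let $t(v)=(v,vv^\top)\in\R^q\times\mathbb S$. We say that a model has \emph{information form} $J$ if its likelihood ratio for one observation is $1+\mathsf St(v)+o(|v|^2)$ in $\mathcal L_2$, where $\mathsf S$ is linear and $J(t)=\E(\mathsf St)^2$.

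Fix $\beta_1,\dots,\beta_m>0$ with $\sum_a\beta_a<1$. Given $m$ distributions for $(v_1,\dots,v_n)$, with mixture likelihood ratios $L_1,\dots,L_m$, their \emph{Hellinger transform} is the null expectation $\E\prod_aL_a^{\beta_a}$.

\begin{lemma}\label{L5}
Let two models have information forms $J_1$ and $J_2$, with $J_2-J_1$ positive definite. There is $\delta>0$ with the following property. For all $n$ and all distributions supported on $\{\max_i|v_i|\le\delta\}$, the Hellinger transform in the first model is at least that in the second.
\end{lemma}

\begin{proof}
First let $n=1$, with distributions $\nu_a$. Put $t_a=\int t\,d\nu_a$ and $\tau=\max_a|t_a|$. Since $\int|v|^2d\nu_a\le\sqrt q\,\tau$, we have
\[
y_a:=L_a-1=\mathsf St_a+o(\tau)\quad\text{in }\mathcal L_2,
\]
uniformly as $\delta\to0$. The transform equals $1-\E\Gamma(y)$, where
\[
\Gamma(y)=1+\sum_a\beta_ay_a-\prod_a(1+y_a)^{\beta_a}.
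\]
The quadratic part $\Gamma_2(y)=\frac12\big(\sum\beta_ay_a^2-(\sum\beta_ay_a)^2\big)$ is positive definite. On $[-1,\infty)^m$ we have $|\Gamma-\Gamma_2|\le C\min(|y|^2,|y|^3)$. Also $y\to0$ in probability, and $|y|^2/\tau^2$ is bounded by a fixed integrable function plus a term that tends to zero in $\mathcal L_1$. Writing $\Gamma_2(y)=\sum_j(\sum_ac_{ja}y_a)^2$ with $(c_{ja})$ invertible, we obtain
\[
\E\Gamma(y)=\sum_jJ\Big(\sum_ac_{ja}t_a\Big)+o(\tau^2).
\]
The main term for $J_2$ exceeds that for $J_1$ by at least a constant times $\tau^2$. This proves the claim for $n=1$ and small $\delta$.

For general $n$, change the model of one observation at a time. Given the other observations, $L_a$ is a fixed factor times the likelihood ratio of $X_i$ mixed over the posterior law of $v_i$. That law is supported on $\{|v|\le\delta\}$. So the case $n=1$ applies conditionally, with the same $\delta$.
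\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
After a linear change of parameter, $I$ is the identity. Put $U_i=n^{-1/4}V_i$ and $D=(U_iU_i^\top)_{i\le n}\in\mathbb S^n$. Then $\E|D|^2=O(1)$ and $\E D_i=n^{-1/2}\Omega$. When applying Lemma \ref{L5} we condition on $\max_i|v_i|\le\delta$. This event has probability tending to one, so likelihood ratios change by $o(1)$ in $\mathcal L_1$, and Hellinger transforms by $o(1)$.

\emph{Step 1: linear functionals concentrate.} We claim that
\begin{equation}\label{diffuse}
\sup_{|a|\le1}\E|\langle a,U\rangle|\to0,\qquad\sup_{|a|\le1}\E|\langle a,D-\E D\rangle|\to0 .
\end{equation}
Consider the Gaussian model $X=\xi U+Z$ for a fixed nonzero $\xi\in\Xi$. The statistics
\[
T=\xi^{-1}\langle a,X\rangle\qquad\text{and}\qquad T=\xi^{-2}\sum_i\langle a_i,X_iX_i^\top-I\rangle
\]
have conditional means $\tau=\E[T\mid U]$ equal to $\langle a,U\rangle$ and $\langle a,D\rangle$. They are bounded in $\mathcal L_2$, because $\E|D|^2$ and $\tr[(\E UU^\top)^2]=\E W_{12}^2$ are bounded. With $f(U)=1\{\tau>\E\tau\}$,
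\[
\tfrac12\E|\tau-\E\tau|=\Cov(f,T)=\E\big[(\E[f\mid X]-\E f)\,T\big].
\]
This tends to zero uniformly in $a$, by Theorem \ref{T1}(d) and the Cauchy--Schwarz inequality.

\emph{Step 2: Gaussian comparison models.} Projecting on $s_1$, we can write the information form of the given model as
\[
J(x,Q)=\E\big(x^\top s_1+\tfrac12\tr(QR)\big)^2=|x+\mathsf AQ|^2+J_\perp(Q),
\]
where $\mathsf A$ is linear and $J_\perp$ is a nonnegative quadratic form. The \emph{augmented model} observes in addition, for each $i$, a Gaussian vector in $\mathbb S$ with mean $v_iv_i^\top$ and identity covariance. Its form $J^+(x,Q)=J(x,Q)+|Q|^2$ is positive definite.

For $0<r<2$ choose a linear map $\mathsf B_r$ with $|\mathsf B_rQ|^2=rJ_\perp(Q)+(r-r^2/2)|Q|^2$. Let $\mathcal M_r$ be the model in which one observation is Gaussian, with identity covariance and mean
\[
\big(\sqrt r\,(v+\mathsf A(vv^\top)),\ \mathsf B_r(vv^\top)\big).
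\]
Expanding $\ell$ to second order shows that its information form is
\[
r|x+\mathsf AQ|^2+|\mathsf B_rQ|^2+\tfrac12r^2|Q|^2=rJ^+(x,Q).
\]

We have $\sum_i|v_iv_i^\top-\xi^2D_i|^2=o_P(1)$. Up to an error $o(1)$ in total variation, the stacked mean in $\mathcal M_r$ is therefore
\[
\sqrt r\,\xi\,(U,0)+\xi^2(\sqrt r\,\mathsf AD,\mathsf B_rD)+\sqrt r\,\big((n^{-1/2}h)_{i\le n},0\big).
\]
This has the form of Theorem \ref{T1}, with coefficients $(\sqrt r\xi,\xi^2,\sqrt rh)$ and parameter set $(-\xi_0,\xi_0)\times\R^{1+q}$.

All columns but the first have norm $O_P(1)$. They preserve contiguity, because for fixed vectors $x,d$ and any set $B$,
\[
\mathbb P(Z+x+d\in B)\le e^{|d|^2/2}\,\mathbb P(Z+x\in B)^{1/2}.
\]
Now apply \eqref{diffuse} to one copy, conditionally on the other. It shows that every overlap involving one of these columns equals the inner product of the mean columns plus $o_P(1)$. Hence condition (a) holds. By Theorem \ref{T1}, the effects are unpredictable in $\mathcal M_r$, and $\mathcal M_r$ is LAN with covariance
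\[
\psi_r=K(r\xi\zeta)+r\langle h+\xi^2\mathsf A\Omega,\,h'+\zeta^2\mathsf A\Omega\rangle+\xi^2\zeta^2|\mathsf B_r\Omega|^2 .
\]
This is continuous in $r$. Moreover $\psi_1=\psi+\xi^2\zeta^2|\Omega|^2$, where $\psi$ is the covariance claimed in the theorem.

\emph{Step 3: the augmented model.} Fix finitely many points $(\xi_a,h_a)$. By Lemma \ref{L5}, their Hellinger transform in the augmented model lies between those in $\mathcal M_{1+\epsilon}$ and $\mathcal M_{1-\epsilon}$, up to $o(1)$. Let $n\to\infty$ and then $\epsilon\to0$. The transform converges to that of the Gaussian limit with covariance $\psi_1$.

The products $\prod_aL_a^{\beta_a}$ are uniformly integrable because $\sum_a\beta_a<1$. So any subsequential limit $(Y_a)$ of the likelihood ratios has this same transform, for every admissible $\beta$. Letting $\beta\to0$ shows that the $Y_a$ are positive. The Laplace transform of $(\log Y_a)$ on an open set then determines its law. Thus the augmented model is LAN with covariance $\psi_1$.

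Apply the same argument, at one point $(\xi,h)$, to the two laws $\pi$ and $f\pi/\pi(f)$. Here $0\le f\le1$, and we may assume that $\pi(f)$ is bounded away from zero, since $\E|L[f]-\pi(f)L|\le2\pi(f)$. In $\mathcal M_r$ the two likelihood ratios converge jointly to a pair of the form $(Y,Y)$. Hence they do so in the augmented model. The effects are therefore unpredictable in that model, and so also from the original observations alone.

\emph{Step 4: removing the augmentation.} Let $x$ denote the original data and $y$ the added data, with likelihood ratios $L(x)$ and $L'(y)$. The joint likelihood ratio is $L[f_y](x)$, where $f_y=\ell((v_iv_i^\top)_i,y)$ is viewed as a function of the effects. The vector $(v_iv_i^\top)_i$ has norm $O_P(1)$. So $f_y$ is uniformly integrable when $y$ is standard Gaussian and independent of the effects. Truncating $f_y$ and using unpredictability for fixed $y$, we get under the null
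\[
\E\big|L[f_y](x)-L(x)L'(y)\big|\to0 .
\]
Since $x$ and $y$ are independent under the null, their Hellinger transforms multiply. By Theorem \ref{T1} and \eqref{diffuse}, the added data alone are LAN with covariance $\xi^2\zeta^2|\Omega|^2$. Dividing the transforms and arguing as in Step 3 shows that the original model is LAN with covariance $\psi_1-\xi^2\zeta^2|\Omega|^2=\psi$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C2}}]
Put $\sigma^2=\xi^4J_*+\Delta(\xi^2)$. By Theorem \ref{T2}, the log likelihood ratio of $(\xi,h)$ against the null point $(0,h+\xi^2h_*)$ is asymptotically normal with variance $\sigma^2$. The Neyman--Pearson lemma gives the upper bound. The limit of $\Lambda_n(\xi,-\xi^2h_*)$ has variance $\sigma^2$. Its covariance with the limit of $\Lambda_n(0,h)$ is zero, and with that of $\Lambda_n(\xi,h)$ it is $\sigma^2$, for every $h$. By LeCam's third lemma, the test based on this statistic attains the bound when $\sigma>0$. When $\sigma=0$ the constant test does.

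Next let $g$ be bounded, with mean zero under $P_{\theta_0}$. By \eqref{diffuse},
\[
n^{-1/2}\sum_iv_i\to h,\qquad n^{-1/2}\sum_iv_iv_i^\top\to\xi^2\Omega
\]
in probability. Assumption \ref{A2}(1) and the central limit theorem, applied conditionally on the effects, give
\[
n^{-1/2}\sum_ig(X_i)\leadsto\mathcal N\big(\E[g\,(h^\top s_1+\xi^2s_2)],\ \E g^2\big).
\]
Approximation in $\mathcal L_2$ and contiguity extend this to all centered $g\in\mathcal L_2$. In particular $S_n\leadsto\mathcal N(\xi^2\sqrt{J_*},1)$.

Finally, the Gaussian location model with information $I$ has $J_*=\frac12\tr(I\Omega I\Omega)>0$ and the same $\Delta$. Comparing the two powers in that model shows that $\Delta\ge0$ on $[0,\xi_0^2)$. Also $\kappa_1=\lim\E W_{12}=0$. With Corollary \ref{C1}(2), it follows that all Taylor coefficients of $\Delta$ are nonnegative. Hence $\Delta(\xi^2)=0$ for one $\xi\ne0$ if and only if $\Delta$ vanishes identically, which is the stated condition on $W$.
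\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
For bounded continuous $g$, consider the operator on $\mathcal L_2(\pi)$ with kernel $g(u^\top v)-\E g(W_{12})$. It is self-adjoint and commutes with the group. By transitivity it annihilates the constants, which are the only invariant functions. So each nonzero eigenvalue has multiplicity at least $m_n$. The Hilbert--Schmidt norm is at most $2\|g\|_\infty$, and hence the operator norm is at most $2\|g\|_\infty/\sqrt{m_n}$. This gives \eqref{cut}, and condition (a) follows as before.

Contiguity at $\xi$ implies contiguity at $t\xi$ for $|t|\le1$, by adding noise. So Theorem \ref{T1} applies on $(-\xi_c,\xi_c)$. The Neyman--Pearson test against $P_{n,\xi}$ is invariant. It has constant power on the orbit and is therefore maximin. This proves the first claim.

Now let $\xi>\zeta>\xi_c$. Then $L_\zeta$ is not uniformly integrable. Along a subsequence there are invariant sets $A_n=\{L_\zeta>M_n\}$ with $\epsilon_n=P_{n,0}(A_n)\to0$ and $\mathbb P(Z+\zeta u\in A_n)\ge c>0$ for all $u$ in the orbit. Put $\rho=\zeta/\xi$ and, with $Z'$ an independent copy of $Z$,
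\[
T(x)=\mathbb P\big(\rho x+\sqrt{1-\rho^2}\,Z'\in A_n\big).
\]
By Markov's inequality, rejecting for $T(X)>\sqrt{\epsilon_n}$ has size at most $\sqrt{\epsilon_n}$. The set $B=\{z:T(z+\xi u)\le\sqrt{\epsilon_n}\}$ satisfies
\[
\mathbb P\big(Z\in B,\ \rho Z+\sqrt{1-\rho^2}\,Z'\in A_n-\zeta u\big)\le\sqrt{\epsilon_n}.
\]
By Borell (1985), among pairs of sets with given Gaussian measures, such a joint probability is smallest for oppositely directed half-spaces. It is thus bounded away from zero, in any dimension, when both measures are. Hence $\mathbb P(Z\in B)\to0$ uniformly on the orbit, and the power tends to one along the subsequence.
\end{proof}

\section{Computational details in examples}

\subsection{Markov switching}
The three overlaps are normalized additive functionals of the product of three independent chains, which is irreducible and aperiodic. They are jointly asymptotically normal, each with variance $I^2(1+2\sum_{j\ge1}\gamma_j^2)$. They are uncorrelated because $\E V_i=0$. Each underlying sum is a martingale with bounded increments plus a bounded remainder. So $\E e^{tW_{12}}$ is bounded for every $t$ by the Azuma--Hoeffding bound, and contiguity follows.

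\subsection{Interactive effects}
Here $W_{ab}=I\,A_{ab}B_{ab}$, with $A_{ab}=N^{-1/2}\sum_ia_i^aa_i^b$ and $B_{ab}=T^{-1/2}\sum_tf_t^af_t^b$. The six sums that arise from three copies converge jointly to independent standard normal variables. Hence $K(t)=-\frac12\log(1-I^2t^2)$, and $\E W_{12}^2=I^2$. For random signs and $|tI|<1$,
\[
\E e^{tW_{12}}\le\E e^{t^2I^2A_{12}^2/2}\le(1-I^2t^2)^{-1/2},
\]
which gives contiguity. For Poisson counts with mean $\lambda$ and log link, $s_1=X-\lambda$ and $s_2=\frac12((X-\lambda)^2-\lambda)$. Thus $I=\lambda$, $h_*=\frac12$ and $J_*=\lambda^2/2$. For binary outcomes the centered functions form a line, so $J_*=0$.

\subsection{Perfect matchings}
Exchanging two matched vertices is an odd automorphism. For $r\le N/2$, the $r$th factorial moment of the number of shared edges is
\[
\prod_{j=0}^{r-1}\frac{N/2-j}{N-1-2j},
\]
and for larger $r$ it is zero. It is at most one and tends to $2^{-r}$. Hence $W$ is Poisson with mean $1/2$, and $\E e^{tW_{12}}\le\exp(e^t-1)$ for all $t\ge0$.

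\end{document}
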